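\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\lk}{lk}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On strictly achiral solenoids in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang, Wang, Zheng and Zhou proved that a solenoid has a tame
embedding into the 3-sphere which is fixed pointwise by an orientation
reversing homeomorphism if and only if all but finitely many of its
winding numbers are odd. We give a short proof which needs neither the
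structure theory of 3-manifolds nor braid groups. Necessity comes from
the linking numbers of three loops in a cyclic cover of the solid
torus, and sufficiency from the powers of one homeomorphism of the
disk.
\end{abstract}

\section{Introduction and motivations}\label{s:1}

One of the first questions asked about a knot is whether it differs
from its mirror image. The question makes sense for any subset $A$ of
the 3-sphere, and it has a pointwise form: $A$ is {\it strictly
achiral} if some orientation reversing homeomorphism of $S^3$ fixes
every point of $A$. A subset of a plane is fixed by a reflection, and
Jiang and Wang \cite{JW} showed that a strictly achiral compact
polyhedron is always homeomorphic to such a subset.

Solenoids, the inverse limits of circles under covering maps, cannot
be embedded in the plane (see \cite{Bin}, \cite{JWZ}). Jiang, Wang,
Zheng and Zhou \cite{JWZZ} developed a knot theory for them in order
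to show that some are nevertheless strictly achiral. Their work
culminates in the following criterion \cite[Theorem 4.13]{JWZZ}: {\it
a solenoid of type $(w_1,w_2,\dots)$ has a strictly achiral tame
embedding into $S^3$ exactly when all but finitely many $w_n$ are
odd.} The purpose of this note is to prove this criterion directly.

\medskip
The proof in \cite{JWZZ} first moves the given homeomorphism so that
it preserves the nested solid tori which define the solenoid. This
step rests on the JSJ decomposition and on the list of Seifert pieces
of knot exteriors. Further isotopies make the homeomorphism preserve
meridian disks, and the problem becomes one of conjugacy in braid
groups, where the writhe gives the obstruction. Later papers on
embedded solenoids, such as \cite{CMR} and \cite{H}, deal with their
complements, and we know of no other proof of the criterion.

Here the homeomorphism is never moved. Since it fixes the solenoid, it
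is close to the identity nearby, and this is enough to control linking
numbers. We find that all sufficiently close pairs of strands must
turn about each other at the same average rate. An even winding number
$w_n$ produces two strands which exchange their places, and their rate
has a power of $2$ in its denominator that is absent at the earlier
levels. For the converse we use that an orientation reversing
homeomorphism $g$ of the disk commutes with $g^2$. The braid is the
suspension of $g^2$, and its symmetry is an odd power of $g$.

Several ingredients have earlier sources. Average linking numbers of
nested braids were studied by Gambaudo, Sullivan and Tresser
\cite{GST}. Linking numbers of lifts to a (branched) cover are a
familiar test for chirality; see \cite{Si} and \cite{CK}. The homotopy
along short segments in \S 3.2 is taken from \cite[Lemma 4.7]{JWZZ},
and Lemma \ref{lem:parity} plays the part of the odd writhe in
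\cite[Proposition 4.12]{JWZZ}. The braid in \S 4.1 is the product of a
braid with its mirror image, as in \cite[Example 4.11]{JWZZ}, and the
plan of nesting such braids is also from that paper. What is different
in the construction is that the symmetry is given by a formula, so
that the pieces match without adjustment.

\medskip
The note is arranged as follows.

In \S 2 we recall the definitions and two properties of linking
numbers. In \S 3 we introduce rotation numbers and derive the
obstruction. In \S 4 we construct the strictly achiral embeddings and
conclude.

No result of \cite{JWZZ} is assumed. Its classification of tame
solenoids, and its test for the strict achirality of an individual
embedding (Theorems 3.4 and 4.8 there), are not needed and are not
reproved. Our reference for knot theory is \cite{Ro}.

\section{Tame solenoids, Preliminaries}\label{s:2}

\subsection{Solenoids and their tame embeddings}

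Let $D\subset\C$ be the closed unit disk, and let $N=D\times\R/\Z$
with the flat metric $d$. The disks $D\times\{t\}$ are the {\it
slices} of $N$.

\begin{defn}
Let $w_1,w_2,\dots$ be integers greater than $1$. The {\it solenoid of
type $(w_1,w_2,\dots)$} is the space of sequences $(t_n)_{n\ge0}$ in
$\R/\Z$ with $t_{n-1}=w_nt_n$. We write $W_0=1$ and $W_n=w_1\cdots
w_n$.
\end{defn}

\begin{defn}\label{defn:tame}
(1) A {\it thick braid of winding number $w$} is an embedding
$e:N\to\intr N$ which sends each slice $D\times\{t\}$ into
$D\times\{wt\}$.

(2) Given thick braids $e_n$ of winding numbers $w_n>1$, put
$\psi_0=\id$, $\psi_n=e_1\circ\cdots\circ e_n$ and $N_n=\psi_n(N)$.
The disks $\psi_n(D\times\{t\})$ are the {\it slices} of $N_n$. If
their diameters tend to zero uniformly as $n\to\infty$, call
$\Sigma=\bigcap_n N_n$ a {\it standard solenoid} with winding numbers
$w_n$.

(3) A solenoid in $S^3$ is {\it tame} if it is the image of a standard
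solenoid under a topological embedding $N\to S^3$. We then identify
$N$ with its image.
\end{defn}

These are the notions of \cite[\S 2.1]{JWZZ}. A point of a standard
solenoid amounts to a nested sequence of slices
$\psi_n(D\times\{t_n\})$, so $\Sigma$ is homeomorphic to the solenoid
of type $(w_1,w_2,\dots)$. Different types may give the same space
\cite{Mc}, and we need the following standard facts about this.

\begin{lem}\label{lem:type}
(1) Dropping an initial segment of the type does not change the
solenoid up to homeomorphism.

(2) Whether infinitely many $w_n$ are even depends only on the
homeomorphism class of the solenoid.
\end{lem}

\begin{proof}
(1) A sequence $(t_n)$ is determined by any of its tails.

(2) By continuity of \v Cech cohomology, the first integral cohomology
group of the solenoid is $\bigcup_n W_n^{-1}\Z\subset\mathbb{Q}$.
Multiplication by $2$ is surjective on this group exactly when
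infinitely many $w_n$ are even.
\end{proof}

\subsection{Linking numbers}

The linking number of two disjoint 1-cycles in $S^3$ is bilinear, and
is unchanged by homotopies which keep them disjoint. We use two more
of its elementary properties.

\medskip
(L1) Embed a solid torus $D\times\R/W\Z$ in $S^3$ in the standard way,
with $S^3$ suitably oriented. Then the linking number of two disjoint
loops $s\mapsto(u(s),s)$ and $s\mapsto(u'(s),s)$ is the winding number
of $u'-u$ about $0$.

\medskip
(L2) Let $V\subset S^3$ be open and let $f:V\to S^3$ be an orientation
reversing embedding. If $X,Y$ are disjoint 1-cycles in $V$ and $Y$
bounds in $V$, then $\lk(fX,fY)=-\lk(X,Y)$. Indeed, $\lk(X,Y)$ is the
intersection number of $X$ with a 2-chain in $V$ bounded by $Y$, and
$f$ changes the sign of intersection numbers.

\section{Rotation numbers and the obstruction}\label{s:3}

Throughout this section $\Sigma=\bigcap_nN_n$ is a standard solenoid.

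\subsection{Rotation numbers}

Define $\phi_n:D\times\R\to D$ by $\psi_n(z,s/W_n)=(\phi_n(z,s),s)$.
It has period $W_n$ in $s$. Put
$$\Delta_n(s)=\phi_n(D,s),\qquad c_n(s)=\phi_n(0,s).$$
So $\Delta_n(s)$ is the moving disk which sweeps out $N_n$, and
$c_n(s)$ is its center. We have
$\Delta_{n+1}(s)\subset\intr\Delta_n(s)$, and, since $\psi_n$ is
injective,
\begin{equation}\label{eq:disjoint}
\Delta_n(s)\cap\Delta_n(s+i)=\emptyset
\quad\text{for every integer $i$ with $W_n\nmid i$.}
\end{equation}

\begin{defn}
For an integer $i\ne0$, choose $n$ with $W_n\nmid i$. The {\it
rotation number} $\lambda(i)$ is $1/W_n$ times the winding number
about $0$ of the loop
$$s\mapsto c_n(s+i)-c_n(s),\qquad 0\le s\le W_n.$$
\end{defn}

The choice of $n$ does not matter. For $j\ge n$ we can write
$c_j(s)=\phi_n(u(s),s)$ with $u:\R\to D$ continuous of period $W_j$.
Shrinking $u$ radially to $0$ deforms $c_j(s)$ to $c_n(s)$ inside
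$\Delta_n(s)$. By \eqref{eq:disjoint}, this deforms the loop for $j$,
within $\C\setminus\{0\}$, to the loop for $n$ traversed $W_j/W_n$
times.

\begin{lem}\label{lem:parity}
If $w_n$ is even, then $W_n\lambda(W_n/2)$ is an odd integer.
\end{lem}

\begin{proof}
The loop $\gamma(s)=c_n(s+W_n/2)-c_n(s)$ satisfies
$\gamma(s+W_n/2)=-\gamma(s)$. So its argument changes by the same odd
multiple of $\pi$ on each half of $[0,W_n]$.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:constant}
Suppose $\Sigma\subset N\subset S^3$ is strictly achiral. Then there
is $k$ such that $\lambda$ is constant on the nonzero multiples of
$W_k$.
\end{prop}

\begin{proof}
Let $r$ be an orientation reversing homeomorphism of $S^3$ which fixes
$\Sigma$ pointwise. Each $N_n$ is a neighborhood of $\Sigma$, and each
neighborhood of $\Sigma$ contains some $N_j$. Hence, by continuity of
$r$, for every $n$ there is $j\ge n$ such that
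\begin{itemize}
\item[$(*)$] every $x\in N_j$ is joined to $r(x)$ by a straight
segment in $\intr N_n$ of length less than $1/2$.
\end{itemize}
Such a segment is unique and depends continuously on $x$. Let $k$ be a
value of $j$ which works for $n=0$.

Let $a,b$ be nonzero multiples of $W_k$. Choose $n>k$ with
$W_n>|a|,|b|$, and then choose $j\ge n$ as in $(*)$. Consider the
cyclic cover
$$p:\tilde N=D\times\R/W_j\Z\to N,$$
and regard $\tilde N$ as a standard solid torus in another copy of
$S^3$. For $m\le j$, the components of $p^{-1}(N_m)$ are the solid
tori
$$T_m^i=\{(z,s)\in\tilde N\mid z\in\Delta_m(s+i)\},
\qquad i\in\Z/W_m\Z.$$
For $i\in\{0,a,b\}$ let $L_i$ be the loop $s\mapsto(c_j(s+i),s)$ in
$T_j^i$. By (L1),
$$\lk(L_0,L_a-L_b)=W_j\bigl(\lambda(a)-\lambda(b)\bigr).$$

Define $\tilde r:p^{-1}(N_k)\to\intr\tilde N$ by letting $\tilde r(y)$
be the end of the lift, starting at $y$, of the segment from $p(y)$ to
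$rp(y)$. If $\tilde r(y)=\tilde r(y')$, then $p(y)=p(y')$ because $r$
is injective, and so $y=y'$ by uniqueness of lifts. Thus $\tilde r$ is
an embedding, and it reverses orientation because it covers $r$. We
compute $\lk(\tilde rL_0,\tilde rL_a-\tilde rL_b)$ in two ways.

By $(*)$, the lifted segments give a homotopy from $L_i$ to $\tilde
rL_i$ inside $T_n^i$. Since $T_n^0$ is disjoint from $T_n^a\cup
T_n^b$,
$$\lk(\tilde rL_0,\tilde rL_a-\tilde rL_b)=\lk(L_0,L_a-L_b).$$
On the other hand $T_k^0=T_k^a=T_k^b$, and each of the three loops
runs once around the interior $V$ of this solid torus. So $L_a-L_b$
bounds in $V$, and (L2) gives
$$\lk(\tilde rL_0,\tilde rL_a-\tilde rL_b)=-\lk(L_0,L_a-L_b).$$
Therefore $\lk(L_0,L_a-L_b)=0$, that is, $\lambda(a)=\lambda(b)$.
\end{proof}

\section{Strictly achiral solenoids}\label{s:4}

\subsection{A symmetric thick braid}

Let $R:N\to N$ be the reflection $R(z,t)=(\bar z,t)$.

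\begin{lem}\label{lem:block}
For every odd $w>1$ there are a thick braid $e$ of winding number $w$
and a homeomorphism $\rho$ of $N$, carrying each slice to itself, such
that
$$\rho=R\ \text{ on }\partial N,\qquad \rho\circ e=e\circ R.$$
\end{lem}

\begin{proof}
Take small disjoint disks $B_i=x_i+\varepsilon D\subset\intr D$,
$i\in\Z/w\Z$, with real centers $x_i$. Slide them in $\intr D$,
keeping them disjoint and without turning them, until each $B_i$
occupies the place of $B_{i+1}$. Extending this motion to $D$, we get
a homeomorphism $h$ which is the identity on $\partial D$ and
translates $B_i$ onto $B_{i+1}$. Put $g(z)=h(\bar z)$. Then
$$g(z)=\bar z\ \text{ on }\partial D,\qquad
g(x_i+\varepsilon z)=x_{i+1}+\varepsilon\bar z\ \text{ for }z\in D.$$
As $w$ is odd, $g^w$ is complex conjugation on $\partial D$ and on
every $B_i$.

Since $g^2$ is the identity on $\partial D$, the Alexander trick gives
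an isotopy $f_t$, $0\le t\le1$, from $\id$ to $g^2$, fixed on
$\partial D$. Extend it to all $t\in\R$ by $f_{t+1}=f_tg^2$, and
define
$$e(z,t)=\bigl(f_{wt}(x_0+\varepsilon z),\,wt\bigr),\qquad
\rho(z,t)=\bigl(f_tg^wf_t^{-1}(z),\,t\bigr).$$
Both formulas depend only on $t$ modulo $1$: the first because
$g^{2w}$ is the identity on $B_0$, the second because $g^w$ commutes
with $g^2$. The $w$ slices which $e$ sends into $D\times\{s\}$ have
images $f_{s+i}(B_0)=f_s(B_{2i})$, $0\le i<w$. These are disjoint
because $w$ is odd, so $e$ is a thick braid. Finally, $\rho=R$ on
$\partial N$, and
\[
\rho e(z,t)=\bigl(f_{wt}g^w(x_0+\varepsilon z),wt\bigr)
=\bigl(f_{wt}(x_0+\varepsilon\bar z),wt\bigr)=eR(z,t).\qedhere
\]
\end{proof}

\subsection{The criterion}

\begin{thm}[Jiang, Wang, Zheng and Zhou]\label{thm:main}
A solenoid of type $(w_1,w_2,\dots)$ admits a tame, strictly achiral
embedding into $S^3$ if and only if only finitely many $w_n$ are even.
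\end{thm}

\begin{proof}
Necessity. Let $\Sigma\subset N\subset S^3$ be such an embedding. By
Lemma \ref{lem:type}~(2) we may take the $w_n$ to be the winding
numbers of the standard solenoid $\Sigma\subset N$. Let $k$ be as in
Proposition \ref{prop:constant}, and suppose $w_n$ is even for some
$n\ge k+2$. Then $W_n/2$ is a multiple of $W_k$, so
$$W_n\lambda(W_n/2)=W_n\lambda(W_k)
=(w_{k+2}\cdots w_n)\cdot W_{k+1}\lambda(W_k).$$
Here $W_{k+1}\lambda(W_k)$ is an integer, since $W_{k+1}\nmid W_k$. So
the right side is even, contrary to Lemma \ref{lem:parity}.

\medskip
Sufficiency. By Lemma \ref{lem:type} (1) we may assume that every
$w_n$ is odd. Let $e_n,\rho_n$ be given by Lemma \ref{lem:block} for
$w=w_n$. The conclusion of that lemma survives when $e_n(z,t)$ is
replaced by $e_n(\delta_nz,t)$ with $0<\delta_n\le1$. Choosing the
$\delta_n$ successively, we make the slices of $N_n$ have diameter
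less than $1/n$. Then $\Sigma=\bigcap_nN_n$ is a standard solenoid of
the given type. Place $N$ in $\R^3\subset S^3$ as a round solid torus,
so that $R$ is the restriction of the reflection in its equatorial
plane.

For $n\ge1$ let $r_n=\psi_{n-1}\rho_n\psi_{n-1}^{-1}$. This
homeomorphism of $N_{n-1}$ carries each slice of $N_{n-1}$ to itself.
By Lemma \ref{lem:block},
$$r_n=\psi_nR\psi_n^{-1}\ \text{ on }N_n,\qquad
r_{n+1}=\psi_nR\psi_n^{-1}\ \text{ on }\partial N_n.$$
Hence $r_n$ maps $N_{n-1}\setminus\intr N_n$ onto itself and agrees
with $r_{n+1}$ on $\partial N_n$. Also $r_1=R$ on $\partial N$. So we
can define a bijection $r:S^3\to S^3$, continuous off $\Sigma$, by
$$r=\begin{cases}
\text{the reflection}&\text{on }S^3\setminus\intr N,\\
r_n&\text{on }N_{n-1}\setminus\intr N_n,\quad n\ge1,\\
\id&\text{on }\Sigma.
\end{cases}$$
For $m\ge n$ each slice of $N_m$ lies in a slice of $N_n$. Therefore
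$r$ preserves the slices of $N_n$, and $d(x,r(x))<1/n$ on the
neighborhood $N_n$ of $\Sigma$. It follows that $r$ is continuous at
the points of $\Sigma$ too, and so is a homeomorphism of the compact
space $S^3$. It fixes $\Sigma$ pointwise, and it reverses orientation
because it is a reflection outside $N$.
\end{proof}

\begin{rem}
(1) The proof of necessity uses $r$ only near $\Sigma$, and does not
use how $N$ lies in $S^3$. Thus if infinitely many $w_n$ are even, as
for the 2-adic solenoid, then a tame copy of the solenoid in any
oriented 3-manifold is not fixed pointwise even by an orientation
reversing embedding of one of its neighborhoods.

(2) The homeomorphism constructed above fixes $\infty$. So the 3-adic
solenoid, for example, is a non-planar continuum with a strictly
achiral embedding into $\R^3$.
\end{rem}

\end{document}
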